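\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm{d}}
\title[A short proof of the sharp CMLSI on spheres]{A short proof of the sharp modified logarithmic Sobolev inequality for matrix-valued functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao and Zhao that smooth functions $g$ from the sphere $S^d$ to the positive definite matrices of any size satisfy
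\[
 \int_{S^d}\tr\bigl(g(\log g-\log\E g)\bigr)\dd\mu
 \le\frac1{2d}\int_{S^d}\tr\bigl((\Delta g)\log g\bigr)\dd\mu .
\]
We lift $g$ to the rotation group, where the Laplacian becomes a sum over coordinate planes. Each of the $d$ planes through a fixed tangent direction dissipates the Fisher information at rate at least $2$, and no other plane increases it. The proof rests on joint convexity of the BKM metric and the scalar Wirtinger inequality. It needs no Bochner identity and no fourth-order tensor estimate, and it treats all $d\ge1$ together.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mu$ be the uniform probability measure on the unit sphere $S^d\subset\mathbb R^{d+1}$, and write $\E f=\int f\dd\mu$. The sharp logarithmic Sobolev inequality on $S^d$ states that, for smooth $f>0$,
\begin{equation}\label{eq:scalar}
 \int_{S^d}f(\log f-\log\E f)\dd\mu\le\frac1{2d}\int_{S^d}\frac{|\nabla f|^2}{f}\dd\mu ;
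\end{equation}
see Weissler~\cite{Weissler80} for the circle, and Mueller--Weissler~\cite{MW82}, Bakry--\'Emery~\cite{BE85} and Beckner~\cite{Beckner93} for higher dimensions. Gao and Zhao~\cite{GZ26} recently showed, for $d\ge2$, that the constant is unchanged when $f$ takes matrix values. The case $d=1$ is due to Zhao~\cite{Zhao26}. The purpose of this note is a simpler, self-contained proof of their result.

We write $M_n$ for the complex $n\times n$ matrices, $(M_n)_{\sa}$ and $M_n^{++}$ for the Hermitian and the positive definite ones, and $\Delta=-\operatorname{div}\nabla$ for the Laplacian of $S^d$, applied to each entry.

\begin{theorem}[\cite{GZ26,Zhao26}]\label{thm:main}
If $d,n\ge1$ and $g:S^d\to M_n^{++}$ is smooth, then
\begin{equation}\label{eq:main}
 \int_{S^d}\tr\bigl(g(\log g-\log\E g)\bigr)\dd\mu
 \le\frac1{2d}\int_{S^d}\tr\bigl((\Delta g)\log g\bigr)\dd\mu .
\end{equation}
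\end{theorem}

The two integrals are the relative entropy and the Fisher information,
\[
 \Ent(g)=\int_{S^d}\tr(g\log g)\dd\mu-\tr\bigl((\E g)\log\E g\bigr),\qquad
 \I(g)=\int_{S^d}\tr\bigl((\Delta g)\log g\bigr)\dd\mu .
\]
Along the heat semigroup $H_t=e^{-t\Delta}$ they are related by
\begin{equation}\label{eq:debruijn}
 \frac{\mathrm d}{\mathrm dt}\Ent(H_tg)=-\I(H_tg),
\end{equation}
because $\frac{\mathrm d}{\mathrm dt}\tr(g_t\log g_t)=\tr((\partial_tg_t)(\log g_t+I))$ and the mean is conserved. Thus \eqref{eq:main} says that the entropy decays like $e^{-2dt}$. Testing with $g=(1+\varepsilon x_0)I$, where $x_0$ is a coordinate and $\varepsilon\to0$, shows that the constant is optimal for every $n$.

Ricci curvature alone gives \eqref{eq:main} with $d-1$ in place of $d$~\cite{BGJ22,LJL25}. To gain the last unit, Gao and Zhao adapt the dimensional Bakry--\'Emery computation to matrices. They derive a weighted Bochner identity involving the third and fourth derivatives of $\tr(A\log A)$, complete a square in the trace-free Hessian with a dimension-dependent coefficient, and absorb the error by a trace-free tensor inequality. On the circle, Zhao uses Fisher dissipation and a matrix Wirtinger inequality. We know \cite{Zhao26} only from its description in~\cite{GZ26}, and we claim no priority for the one-dimensional Lemmas~\ref{lem:wirtinger} and~\ref{lem:loop}, which we prove from scratch.

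Like these authors, we obtain Theorem~\ref{thm:main} by integrating the estimate
\begin{equation}\label{eq:fisher}
 \frac{\mathrm d}{\mathrm dt}\I(H_tg)\le-2d\,\I(H_tg).
\end{equation}
The difference is that we reduce \eqref{eq:fisher} to great circles. A rotation in $SO(d+1)$ determines a point $x\in S^d$ and a unit tangent vector $v$ at $x$, and $\I(g)$ is the average of a convex function of $g(x)$ and its derivative along $v$. The heat flow is generated by a sum of second derivatives, one for each plane of the moving frame. By convexity, no plane increases $\I$. The $d-1$ planes that turn $v$ and fix $x$ each contribute exactly $-2\I$. The plane of $x$ and $v$ moves $x$ along a great circle and contributes at most $-2\I$. Adding these gives \eqref{eq:fisher}. We do not recover the explicit nonnegative remainder that \cite{GZ26} obtains in \eqref{eq:fisher}; it plays no role in Theorem~\ref{thm:main}.

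Several of the tools have earlier uses. Averaging Wirtinger's inequality over closed geodesics is a known way to bound the first eigenvalue; see \cite[Chapter~8]{Besse78} and~\cite{RS97}. Rotation vector fields are used for the scalar Fisher information on spheres in~\cite{GS23,ISV24}. The normalization in Lemma~\ref{lem:wirtinger} is the Riemannian center of mass of Cartan and Karcher~\cite{Karcher77}.

Section~\ref{sec:loops} contains the matrix analysis, all of which takes place on the circle. Section~\ref{sec:casimir} proves \eqref{eq:fisher} and Theorem~\ref{thm:main}. In Section~\ref{sec:even} the same argument gives a better constant for even functions.

\section{Entropy Hessian and loop estimates}\label{sec:loops}

The derivative of the logarithm at $A\in M_n^{++}$ is
\[
 D\log_A[X]=\int_0^\infty(A+sI)^{-1}X(A+sI)^{-1}\dd s .
\]
In an orthonormal eigenbasis of $A$, with eigenvalues $p_i$, it multiplies the entry $X_{ij}$ by
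\begin{equation}\label{eq:ell}
 \ell_{ij}=\int_0^\infty\frac{\mathrm ds}{(p_i+s)(p_j+s)}=\int_0^1\frac{\mathrm dr}{rp_i+(1-r)p_j}.
\end{equation}
(Both integrals equal the divided difference of $\log$ at $p_i,p_j$.) In particular, $\ell_{ij}$ lies between $1/p_i$ and $1/p_j$. The Hessian of $\tr(A\log A)$, known as the BKM metric, is the smooth function
\begin{equation}\label{eq:Psi}
 \Psi(A,X)=\tr\bigl(X\,D\log_A[X]\bigr)=\int_0^\infty\Psi_s(A,X)\dd s,\qquad
 \Psi_s(A,X)=\tr\Bigl(\bigl((A+sI)^{-1}X\bigr)^2\Bigr),
\end{equation}
on $M_n^{++}\times(M_n)_{\sa}$. It is quadratic in $X$. We write $D\Psi(A,X)[B,Y]$ for its derivative at $(A,X)$ in the direction $(B,Y)$.

The following fact is due to Lieb~\cite[Theorem~3]{Lieb73}. We include a standard proof; compare~\cite{LR99}.

\begin{proposition}\label{prop:convex}
The function $\Psi$ is convex in the pair $(A,X)$.
\end{proposition}

\begin{proof}
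For $m>0$ we have $|z|^2/m=\max_{y\in\mathbb C}(2\operatorname{Re}\bar yz-m|y|^2)$. Applying this to each term of $\Psi(A,X)=\sum_{i,j}\ell_{ij}|X_{ij}|^2$, with the second integral in~\eqref{eq:ell}, gives
\[
 \Psi(A,X)=\int_0^1\max_{Y\in M_n}\Bigl\{2\operatorname{Re}\tr(Y^*X)-r\tr(Y^*AY)-(1-r)\tr(Y^*YA)\Bigr\}\dd r .
\]
The expression in braces is linear in $(A,X)$.
\end{proof}

Let $\T=\mathbb R/2\pi\mathbb Z$, with primes denoting derivatives in $\theta\in\T$. Wirtinger's inequality says that $\int_\T|u|^2\le\int_\T|u'|^2$ for smooth $u:\T\to\mathbb C$ of mean zero. We need the following version for loops of positive matrices.

\begin{lemma}\label{lem:wirtinger}
Let $P:\T\to M_n^{++}$ be smooth and put $\omega=P^{-1}P'$. Then
\begin{equation}\label{eq:wirtinger}
 \int_\T\tr(\omega^2)\le\int_\T\tr\bigl((\omega')^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first arrange that $u=\log P$ has mean zero. For a constant invertible matrix $C$, replacing $P$ by $C^*PC$ turns $\omega$ into $C^{-1}\omega C$, so it changes neither side of~\eqref{eq:wirtinger}. Consider
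\[
 \phi(C)=\int_\T\tr\bigl((\log(C^*PC))^2\bigr).
\]
If $aI\preceq P\preceq bI$ on $\T$ with $a>0$, then $C^*PC$ has an eigenvalue at least $a\|C\|^2$ and an eigenvalue at most $b\|C^{-1}\|^{-2}$. Hence $\phi(C)\to\infty$ as $\|C\|+\|C^{-1}\|\to\infty$, and $\phi$ attains its minimum. After the replacement we may assume that it does so at $C=I$. For every Hermitian $K$,
\[
 0=\frac{\mathrm d}{\mathrm d\varepsilon}\phi(I+\varepsilon K)\Big|_{\varepsilon=0}
 =\int_\T\tr\bigl(2P^{-1}u\,(KP+PK)\bigr)=4\tr\Bigl(K\int_\T u\Bigr).
\]
Thus $\int_\T u=0$, and Wirtinger's inequality for each entry gives $\int_\T\tr(u^2)\le\int_\T\tr((u')^2)$.

Next, at every point of $\T$,
\begin{equation}\label{eq:signs}
 \tr\bigl((\omega-u')^2\bigr)\le0\le\tr\bigl((\omega'+u)^2\bigr).
\end{equation}
For the first inequality, use an orthonormal eigenbasis of $P$ at that point. There $\omega_{ij}=P'_{ij}/p_i$ and $u'_{ij}=\ell_{ij}P'_{ij}$, so
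\[
 \tr\bigl((\omega-u')^2\bigr)=\sum_{i,j}\Bigl(\frac1{p_i}-\ell_{ij}\Bigr)\Bigl(\frac1{p_j}-\ell_{ij}\Bigr)|P'_{ij}|^2\le0 .
\]
The second holds because $\omega'+u$ is similar to a Hermitian matrix:
\[
 P^{1/2}(\omega'+u)P^{-1/2}=P^{-1/2}\bigl(P''-P'P^{-1}P'\bigr)P^{-1/2}+u .
\]

Now use, in order, the first inequality in~\eqref{eq:signs}, integration by parts together with Wirtinger's inequality, and the second inequality in~\eqref{eq:signs}:
\[
 \int_\T\tr(\omega^2)\le\int_\T\tr\bigl(2\omega u'-(u')^2\bigr)
 \le\int_\T\tr\bigl(-2\omega'u-u^2\bigr)\le\int_\T\tr\bigl((\omega')^2\bigr).\qedhere
\]
\end{proof}

Applied to each resolvent in~\eqref{eq:Psi}, this yields the dissipation estimate on a circle.

\begin{lemma}\label{lem:loop}
Every smooth loop $\gamma:\T\to M_n^{++}$ satisfies
\begin{equation}\label{eq:loop}
 \int_\T D\Psi(\gamma,\gamma')[\gamma'',\gamma''']\le-2\int_\T\Psi(\gamma,\gamma').
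\end{equation}
\end{lemma}

\begin{proof}
On compact sets, $\Psi_s$ and $D\Psi_s$ are $O((1+s)^{-2})$, so it suffices to prove \eqref{eq:loop} for each $\Psi_s$ and integrate in $s$. Put
\[
 P=\gamma+sI,\qquad\omega=P^{-1}P',\qquad\beta=P^{-1}P''=\omega'+\omega^2 .
\]
Then $\Psi_s(\gamma,\gamma')=\tr(\omega^2)$ and $P^{-1}P'''=\beta'+\omega\beta$. By cyclicity of the trace,
\[
 D\Psi_s(\gamma,\gamma')[\gamma'',\gamma''']=2\tr\bigl(\omega(P^{-1}P'''-\beta\omega)\bigr)=2\tr(\omega\beta').
\]
Integrate by parts, and note that $\tr(\omega'\omega^2)=\frac13(\tr(\omega^3))'$ has integral zero. Lemma~\ref{lem:wirtinger} gives
\[
 2\int_\T\tr(\omega\beta')=-2\int_\T\tr\bigl((\omega')^2\bigr)\le-2\int_\T\tr(\omega^2).\qedhere
\]
\end{proof}

\section{Casimir operator and Fisher dissipation}\label{sec:casimir}

\subsection{Preliminaries on rotations}

Let $G=SO(d+1)$, with Haar probability measure $\mathrm dU$, and let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$. For $i<j$, let $R_{ij}(\theta)$ be the rotation of the $(e_i,e_j)$-plane that sends $e_i$ to $\cos\theta\,e_i+\sin\theta\,e_j$. For smooth functions $\varphi$ on $G$, set
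\[
 L_{ij}\varphi(U)=\frac{\mathrm d}{\mathrm d\theta}\varphi\bigl(UR_{ij}(\theta)\bigr)\Big|_{\theta=0},\qquad
 \mathcal C=\sum_{0\le i<j\le d}L_{ij}^2 .
\]
Invariance of Haar measure gives $\int_GL_{ij}\varphi\dd U=0$. The generators $R_{ij}'(0)$ form an orthonormal basis of the real skew-symmetric matrices for the inner product $\frac12\tr(E_1^\top E_2)$. Conjugation by a rotation maps this basis to another orthonormal basis, and the sum of squares $\mathcal C$ is the same for all such bases. So the Casimir operator $\mathcal C$ commutes with right translations, and therefore with every $L_{ij}$.

For $U\in G$, the point $x=Ue_0$ lies on $S^d$ and has law $\mu$, and $Ue_1,\dots,Ue_d$ is an orthonormal basis of the tangent space at $x$. Lift a function $g$ on $S^d$ to $\tilde g(U)=g(Ue_0)$. Then $L_{ij}\tilde g=0$ for $1\le i<j$, while $L_{0j}$ differentiates $g$ along the great circle $\cos\theta\,x+\sin\theta\,Ue_j$. The second derivatives along these $d$ orthogonal geodesics add up to $-\Delta g(x)$, that is,
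\begin{equation}\label{eq:casimir}
 \mathcal C\tilde g=\sum_{j=1}^dL_{0j}^2\tilde g=-\widetilde{\Delta g}.
\end{equation}

\subsection{Decay of the matrix Fisher information}

Given a smooth $g:S^d\to M_n^{++}$, define $F:G\to M_n^{++}\times(M_n)_{\sa}$ by
\[
 F(U)=\bigl(\tilde g(U),L_{01}\tilde g(U)\bigr)=\bigl(g(x),\partial_vg(x)\bigr),\qquad x=Ue_0,\quad v=Ue_1 .
\]
By \eqref{eq:casimir}, integration by parts and the chain rule for $\log$,
\begin{equation}\label{eq:lift}
 \I(g)=\sum_{j=1}^d\int_G\Psi(\tilde g,L_{0j}\tilde g)\dd U=d\int_G\Psi(F)\dd U .
\end{equation}
The $d$ summands are equal because, for $j\ge2$, the substitution $U\mapsto UR_{1j}(\pi/2)$ keeps $Ue_0$ and replaces $Ue_1$ by $Ue_j$.

The heat flow $g_t=H_tg$ is smooth on $[0,\infty)\times S^d$. It preserves any bound $g\succeq aI$, since the heat kernel is positive, and it converges uniformly to $\E g$.

\begin{theorem}\label{thm:fisher}
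For $d,n\ge1$ and smooth $g:S^d\to M_n^{++}$, estimate~\eqref{eq:fisher} holds for all $t\ge0$. Consequently $\I(H_tg)\le e^{-2dt}\I(g)$.
\end{theorem}

\begin{proof}
Let $F$ be associated with $g_t$. By~\eqref{eq:casimir} we have $\partial_t\tilde g_t=\mathcal C\tilde g_t$, and $\mathcal C$ commutes with $L_{01}$, so $\partial_tF=\mathcal CF$. Differentiating~\eqref{eq:lift} gives
\begin{equation}\label{eq:planes}
 \frac{\mathrm d}{\mathrm dt}\I(g_t)=\sum_{0\le i<j\le d}J_{ij},\qquad
 J_{ij}=d\int_GD\Psi(F)[L_{ij}^2F]\dd U .
\end{equation}

\emph{Any plane.} Integration by parts and Proposition~\ref{prop:convex} give
\[
 J_{ij}=-d\int_GD^2\Psi(F)[L_{ij}F,L_{ij}F]\dd U\le0 .
\]

\emph{The planes $(1,j)$ with $2\le j\le d$.} Right multiplication by $R_{1j}(\theta)$ fixes $x$ and replaces $v$ by $\cos\theta\,v+\sin\theta\,Ue_j$. Since $\partial_vg_t(x)$ is linear in $v$, we get $L_{1j}^2F=(0,-\partial_vg_t(x))$. Since $\Psi$ is quadratic in its second argument, $D\Psi(A,X)[0,-X]=-2\Psi(A,X)$. Hence, by~\eqref{eq:lift},
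\[
 J_{1j}=-2\,\I(g_t).
\]

\emph{The plane $(0,1)$.} Fix $U$ and let $\gamma(\theta)=g_t(\cos\theta\,x+\sin\theta\,v)$. At the point $UR_{01}(\theta)$ we have $F=(\gamma,\gamma')$ and $L_{01}^2F=(\gamma'',\gamma''')$. Apply Lemma~\ref{lem:loop} to $\gamma$ and integrate over $U$. As $UR_{01}(\theta)$ is Haar distributed for each $\theta$, this yields
\[
 J_{01}\le-2\,\I(g_t).
\]

Thus $d$ of the terms in~\eqref{eq:planes} are at most $-2\,\I(g_t)$, and the others are at most $0$. This proves~\eqref{eq:fisher}, and the exponential bound follows by Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniform convergence of $H_tg$ to $\E g$ gives $\Ent(H_tg)\to0$. By~\eqref{eq:debruijn} and Theorem~\ref{thm:fisher},
\[
 \Ent(g)=\int_0^\infty\I(H_tg)\dd t\le\I(g)\int_0^\infty e^{-2dt}\dd t=\frac1{2d}\,\I(g).\qedhere
\]
\end{proof}

\section{Application to even functions}\label{sec:even}

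The length of the great circles entered only through $J_{01}$. An even function is a function on real projective space, whose closed geodesics are half as long, and this improves the constant.

\begin{theorem}\label{thm:even}
Let $d,n\ge1$, and let $g:S^d\to M_n^{++}$ be smooth with $g(-x)=g(x)$. Then
\[
 \I(H_tg)\le e^{-2(d+3)t}\,\I(g),\qquad\Ent(g)\le\frac1{2(d+3)}\,\I(g).
\]
\end{theorem}

\begin{proof}
The heat flow preserves evenness, so the loops $\gamma$ in the proof of Theorem~\ref{thm:fisher} have period $\pi$. Apply Lemma~\ref{lem:loop} to $\theta\mapsto\gamma(\theta/2)$. Since $\Psi$ is quadratic in its second argument, this rescaling multiplies the left side of~\eqref{eq:loop} by $1/16$ and the right side by $1/4$. Hence $J_{01}\le-8\,\I(g_t)$, and the sum in~\eqref{eq:planes} is at most $-(8+2(d-1))\,\I(g_t)$. Both claims follow by integrating in time as before.
\end{proof}

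For $d=1$, the functions $(1+\varepsilon\cos2\theta)I$ show that the constant is optimal. We do not claim optimality for $d\ge2$: in the scalar case, Ji~\cite{Ji24} proves both bounds with $d+4-1/d$ in place of $d+3$.

\begin{thebibliography}{99}

\bibitem{BE85}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math., vol.~1123, Springer, 1985, pp.~177--206.

\bibitem{Beckner93}
W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{Besse78}
A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Ergeb. Math. Grenzgeb., vol.~93, Springer, 1978.

\bibitem{BGJ22}
M.~Brannan, L.~Gao, and M.~Junge, \emph{Complete logarithmic Sobolev inequalities via Ricci curvature bounded below}, Adv. Math. \textbf{394} (2022), 108129.

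\bibitem{GZ26}
L.~Gao and L.~Zhao, \emph{Sharp modified logarithmic Sobolev inequality for matrix-valued functions on spheres}, arXiv preprint, November 2026.

\bibitem{GS23}
N.~Guillen and L.~Silvestre, \emph{The Landau equation does not blow up}, arXiv:2311.09420.

\bibitem{ISV24}
C.~Imbert, L.~Silvestre, and C.~Villani, \emph{On the monotonicity of the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{Ji24}
S.~Ji, \emph{Bounds for the optimal constant of the Bakry--\'Emery $\Gamma_2$ criterion inequality on $\mathbb RP^{d-1}$}, arXiv:2408.13954.

\bibitem{Karcher77}
H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{LR99}
A.~Lesniewski and M.~B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. \textbf{40} (1999), 5702--5724.

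\bibitem{LJL25}
H.~Li, M.~Junge, and N.~LaRacuente, \emph{Graph H\"ormander systems}, Ann. Henri Poincar\'e (2025).

\bibitem{Lieb73}
E.~H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. \textbf{11} (1973), 267--288.

\bibitem{MW82}
C.~E. Mueller and F.~B. Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal. \textbf{48} (1982), 252--283.

\bibitem{RS97}
A.~Ranjan and G.~Santhanam, \emph{The first eigenvalue of $P$-manifolds}, Osaka J. Math. \textbf{34} (1997), 821--842.

\bibitem{Weissler80}
F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\bibitem{Zhao26}
Zhao, work on the sharp matrix-valued inequality on $S^1$, 2026, as cited in the introduction of~\cite{GZ26}.

\end{thebibliography}

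\end{document}
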